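# Doubly charmed baryon decays $\Xi_{cc}^{++}\to\Xi_c^{(\prime)+}\pi^+$ beyond the soft-pion limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Pole-model calculations of inner $W$-emission in $\Xi_{cc}^{++}\to\Xi_c^{(\prime)+}\pi^+$ either treat the 1 GeV pion as soft or keep a few intermediate baryons. We sum all three-quark poles at the physical pion energy, using the fact that a massless pion field is constant on its own light front. For $SU(6)$ ground states with arbitrary orbital wave functions, the sum reduces to a local four-quark matrix element at $q^2=0$. It has the helicity structure of the factorizable amplitude, so the asymmetry of the $\Xi_c^+\pi^+$ mode is $-3/5$ whatever its strength. In a solvable light-front oscillator, both amplitudes are obtained in closed form, recoil included, as functions of one frequency $\omega$. The measured ratio $R$ of the two rates requires $\omega=0.33\pm0.01$ GeV, the value implied by the independently determined size of the $\Xi_c$. We then find ${\cal B}(\Xi_{cc}^{++}\to\Xi_c^+\pi^+)=(1.9\pm0.4)\%$, consistent with the value inferred from LHCb. Neither $\Xi_c$–$\Xi_c'$ mixing nor a retuning of the baryon radii is needed. Nine further modes of $\Xi_{cc}^{++}$, $\Xi_{cc}^+$ and $\Omega_{cc}^+$ are predicted with no new parameter.

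## I. Introduction

All three weakly decaying doubly charmed baryons have now been observed, the $\Xi_{cc}^+$ and $\Omega_{cc}^+$ this year [1]. The sharpest test of their two-body decay dynamics is the LHCb ratio [2]

$$
R\equiv\frac{{\cal B}(\Xi_{cc}^{++}\to\Xi_c^{\prime+}\pi^+)}{{\cal B}(\Xi_{cc}^{++}\to\Xi_c^{+}\pi^+)}=1.41\pm0.17\pm0.10 . \tag{1.1}
$$

Combining another LHCb ratio with a model rate for the normalization channel, Zeng, Xu, Niu and Cheng [3] also inferred

$$
{\cal B}(\Xi_{cc}^{++}\to\Xi_c^+\pi^+)\approx(1.33\pm0.74)\% . \tag{1.2}
$$

The decays proceed through external $W$-emission $T$ and inner $W$-emission $C'$. With $T$ alone one usually finds $R<1$. Adding $C'$ gives $R>4$ in both the bag model [4] and the covariant confined quark model [5]. Light-cone sum rules can reproduce $R$, but with a branching fraction of about 6% [6]. Rescattering calculations depend on an adjustable cutoff [7].

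Both constraints were met in Ref. [3], using current algebra and the nonrelativistic quark model (NRQM) at zero recoil. Two oscillator parameters were adjusted, and that of the $\Xi_c$ had to be lowered from its expected value of 0.25 GeV to about 0.19 GeV.

Another remedy is a large $\Xi_c$–$\Xi_c'$ mixing angle $\theta$ [8–10]. The most detailed quark-model study is that of Li [10], recently extended to the $\Xi_{cc}^+$ [11]. It uses potential-model wave functions, includes recoil and keeps four intermediate states. It needs $-18.2^\circ<\theta<-14.3^\circ$ and gives $(3.4$–$3.9)\%$ for the quantity in Eq. (1.2). Lattice QCD, however, finds $\theta=(1.2\pm0.1)^\circ$ [12].

The pion energy, 0.97 GeV, is about three times the spacing of the baryon levels. Neither the soft-pion limit nor a truncated pole sum is therefore justified in advance. Finite-energy corrections from the lowest $1/2^-$ poles have long been studied for hyperons and singly charmed baryons [13].

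In this work we perform the whole sum. The tool is Weinberg's relation between collinear pion emission and chiral charges [14], which we apply to eigenstates of the strong plus weak Hamiltonian. To our knowledge, the resulting evaluation of $C'$ and its closed form are new. They are results of a quark model, whose assumptions are listed below.

Section II presents the pole sum and its consequences. Numerical results and uncertainties are discussed in Sec. III, and Sec. IV contains our conclusions. The wave functions are constructed in Appendix A and the matrix elements are derived in Appendix B.

## II. Formalism

We neglect the pion mass, since $m_\pi^2/E_\pi^2\approx0.02$, and write $\Delta=m_i^2-m_f^2$. In terms of the $S$- and $P$-wave amplitudes of Ref. [3], the helicity amplitudes are ${\cal M}_\pm=(m_i+m_f)A\pm(m_i-m_f)B$. The width and decay parameters are

$$
\Gamma=\frac{\Delta\,\Sigma}{32\pi m_i^3},\qquad
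\alpha=\frac{|{\cal M}_+|^2-|{\cal M}_-|^2}{\Sigma},\qquad
\gamma=\frac{2\,{\rm Re}\,{\cal M}_+^*{\cal M}_-}{\Sigma}, \tag{2.1}
$$

with $\Sigma=|{\cal M}_+|^2+|{\cal M}_-|^2$. We use the same $\Gamma$ and $\alpha$ for a spin-3/2 daughter.

The weak Hamiltonian is

$$
{\cal H}=G\,[c_1(\bar sc)(\bar ud)+c_2(\bar uc)(\bar sd)],\qquad G=G_FV_{cs}^*V_{ud}/\sqrt2, \tag{2.2}
$$

where $(\bar q_1q_2)=\bar q_1\gamma_\mu(1-\gamma_5)q_2$. We define $c_-=c_1-c_2$.

Our assumptions are the light-front counterparts of those of Ref. [3].

1. The pion couples to constituent quarks as in the chiral quark model [15], with unit axial coupling. The confining interaction respects chiral symmetry and contains no derivative of the pion field.
2. The pion is either created by the weak current, with the factorization coefficient $a_1$, or emitted by a quark. In the second case the intermediate states contain three quarks. Weak vertices are evaluated with free spinors.
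3. Each ground state is an $L_z=0$ orbital wave function times an $SU(6)$ function of light-front helicities. The orbital function is common to a spin–isospin multiplet. This neglects the Melosh rotation [16].

### A. The pole sum

Choose the frame in which $q^+=0$ and $\mathbf q_\perp=0$ for the pion. Let $q_\pm^\dagger$ create a quark of light-front helicity $\pm\frac12$, and define

$$
N=\sum s_-^\dagger c_-,\qquad Q=\sum d_+^\dagger u_+ , \tag{2.3}
$$

where the sums run over momentum and color. The operator $Q$ is a right-handed chiral charge. Assumptions 1 and 2 give, for any pion energy (Appendix B.1),

$$
{\cal M}_h=2Ga_1f_\pi\Delta\,\langle f|N|i\rangle
-\frac{2\Delta}{f_\pi}\sum_n\left[\frac{\langle f|H_W|n\rangle\langle n|Q|i\rangle}{m_n^2-m_f^2}
-\frac{\langle f|Q|n\rangle\langle n|H_W|i\rangle}{m_i^2-m_n^2}\right]. \tag{2.4}
$$

Here $H_W$ is the $cd\to su$ part of the mass-squared operator, and $n$ runs over baryons of every spin and parity. All states have unit norm and helicity $h$. For a $\pi^0$, the first term is absent and $Q=\sum(u_+^\dagger u_+-d_+^\dagger d_+)/\sqrt2$.

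The $\Xi_{cc}^{++}$ contains no $d$ quark, so only the first sum contributes to its decays. The $\Xi_{cc}^+$ pole gives

$$
-\frac1{f_\pi}\langle f|H_W|\Xi_{cc}^+\rangle\,(1\pm g^A),\qquad g^A=-\tfrac13 . \tag{2.5}
$$

As $m_f\to m_i$, the two terms reduce to the commutator and the $P$-wave pole of Ref. [3], including their signs.

Now $Q$ does not act on orbital variables. Under assumption 3, $Q|\Xi_{cc}^{++}\rangle$ is thus a combination of $\Xi_{cc}^+$ and $\Xi_{cc}^{*+}$, orthogonal to every orbital excitation. When these two states are degenerate with the parent, both have $\Delta/(m_n^2-m_f^2)=1$, and

$$
{\cal M}_h^{\rm nf}=-\frac{2}{f_\pi}\langle f|H_WQ|i\rangle . \tag{2.6}
$$

The nonfactorizable amplitude is a local matrix element, although the pion is not soft. The two baryons have equal $P^+$ and $\mathbf P_\perp$, so this matrix element is taken at $q^2=0$, like the form factors, and not at zero recoil.

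### B. Helicity structure

The two terms of the amplitude select the same quark configuration. The current $N$ acts only on a charm quark of negative helicity. The charge $Q$ produces a $d$ quark of positive helicity, and the $V-A$ vertex annihilates it only together with a charm quark of negative helicity. Appendix B.2 gives

$$
{\cal M}_\pm(\Xi_c^+\pi^+)=Ga_1f_\pi\Delta\,X\,(1-\xi)\sqrt{\tfrac23}\times\begin{cases}1\\2\end{cases},
\qquad
\xi=\frac{c_-}{a_1f_\pi^2\Delta}\,\frac WX . \tag{2.7}
$$

Here $X$ is the overlap of the orbital wave functions and $W$ is their contact integral, defined in Eq. (B.6). It follows that

$$
\alpha(\Xi_c^+\pi^+)=-\tfrac35 \tag{2.8}
$$

for any orbital wave functions and any $\xi\ne1$. The factorizable ratio $1:2$ is the familiar relation $f_1=3g_1$ [3]. The point is that $C'$ preserves it at the physical pion energy.

For the other modes we require that the weak vertex act only on spin-singlet pairs, as rotational invariance demands of an $S$-wave pair. This is the Körner–Pati–Woo (KPW) condition [17], written explicitly in Eq. (B.7). It also removes the $\Xi_{cc}^*$ pole, so that Eq. (2.6) then holds for any $\Xi_{cc}^*$–$\Xi_{cc}$ splitting. The amplitudes are collected in Table I.

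**Table I.** Helicity amplitudes in units of $Ga_1f_\pi\Delta X$. The factors $\Delta$ and $X$ refer to the mode in question, while $\xi$ is always that of Eq. (2.7).

| Mode | ${\cal M}_+$ | ${\cal M}_-$ |
|---|---|---|
| $\Xi_{cc}^{++}\to\Xi_c^+\pi^+$ | $2(1-\xi)/\sqrt6$ | $4(1-\xi)/\sqrt6$ |
| $\Xi_{cc}^{++}\to\Xi_c^{\prime+}\pi^+$ | $-\sqrt2/3$ | $4\sqrt2/3$ |
| $\Xi_{cc}^{++}\to\Xi_c^{*+}\pi^+$ | $-2/3$ | $-2/3$ |
| $\Xi_{cc}^{+}\to\Xi_c^0\pi^+$ | $(2+3\xi)/\sqrt6$ | $(4+3\xi)/\sqrt6$ |
| $\Xi_{cc}^{+}\to\Xi_c^{\prime0}\pi^+$ | $-(2+3\xi)/\sqrt{18}$ | $(8+3\xi)/\sqrt{18}$ |
| $\Xi_{cc}^{+}\to\Xi_c^{*0}\pi^+$ | $-(2+3\xi)/3$ | $-(2+3\xi)/3$ |
| $\Xi_{cc}^{+}\to\Xi_c^+\pi^0$ | $5\xi/\sqrt{12}$ | $7\xi/\sqrt{12}$ |
| $\Xi_{cc}^{+}\to\Xi_c^{\prime+}\pi^0$ | $-\xi/2$ | $\xi/2$ |
| $\Xi_{cc}^{+}\to\Xi_c^{*+}\pi^0$ | $-\xi/\sqrt2$ | $-\xi/\sqrt2$ |
| $\Omega_{cc}^{+}\to\Omega_c^0\pi^+$ | $-2/3$ | $8/3$ |
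| $\Omega_{cc}^{+}\to\Omega_c^{*0}\pi^+$ | $-2\sqrt2/3$ | $-2\sqrt2/3$ |

With primes referring to the $\Xi_c^{\prime+}\pi^+$ mode, we obtain

$$
\alpha'=-\frac{15}{17},\qquad
R=\frac{17}{15}\left(\frac{\Delta'}{\Delta}\right)^3\frac1{(1-\xi)^2}=\frac{0.884}{(1-\xi)^2}. \tag{2.9}
$$

The measurement (1.1) therefore allows two solutions,

$$
\xi=1.79\pm0.06\qquad\text{or}\qquad\xi=0.21\pm0.06 . \tag{2.10}
$$

The same structure lets one extract the mixing angle without knowing $C'$. Let $\Xi_c=\cos\theta\,\Xi_c^{\bar3}+\sin\theta\,\Xi_c^6$ and $\Xi_c'=-\sin\theta\,\Xi_c^{\bar3}+\cos\theta\,\Xi_c^6$. The antitriplet amplitude cancels in $D={\cal M}_--2{\cal M}_+$, and the sextet amplitude is factorizable. Hence $D/\Delta=\tan\theta\,D'/\Delta'$. Since $|D|^2=\frac12\Sigma\,(5+3\alpha-4\gamma)$, we have

$$
\tan^2\theta=\frac1R\left(\frac{\Delta'}{\Delta}\right)^3\frac{5+3\alpha-4\gamma}{5+3\alpha'-4\gamma'} . \tag{2.11}
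$$

No wave-function integral or Wilson coefficient enters this relation.

### C. Closed form

To evaluate $X$ and $W$ we use the oscillator solved in Appendix A. Its ground state is

$$
\Psi={\cal N}\prod_{j=1}^3x_j^{\,b_j}\,\exp\Big[-\frac{\omega\mu}{2}\sum_{j<k}x_jx_k(\mathbf r_j-\mathbf r_k)^2\Big],
\qquad b_j=\frac{m_j}{\omega},\quad \mu=\sum_jm_j , \tag{2.12}
$$

where $x_j$ are momentum fractions and $\mathbf r_j$ are transverse positions. It satisfies the KPW condition exactly, even for $m_s\neq m_u$. All integrals can be done without expanding in the recoil or in the quark velocities (Appendix B.3):

$$
X=\frac{4\mu_i\mu_f}{(\mu_i+\mu_f)^2}\,
\frac{\Gamma(b_c+b_s)}{\sqrt{\Gamma(2b_c)\Gamma(2b_s)}}\,
\frac{\sqrt{\Gamma(2\mu_i/\omega)\Gamma(2\mu_f/\omega)}}{\Gamma\big((\mu_i+\mu_f)/\omega\big)}, \tag{2.13}
$$

$$
\frac WX=\frac{2}{\pi^2}\,\omega(\mu_i+\mu_f)\,m_u^2\,
\frac{B(b_s+1,b_u)\,B(b_c+1,b_u)}{B(b_c+b_s,2b_u)} . \tag{2.14}
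$$

Here $B$ is the Euler beta function.

## III. Numerical results

To make the comparison direct, we keep the inputs of Refs. [3,4]:

- $m_u=m_d=0.33$, $m_s=0.45$ and $m_c=1.6$ GeV;
- $c_1=1.346$, $c_2=-0.636$ and $a_1=1.26$;
- $f_\pi=132$ MeV and $|V_{cs}V_{ud}|=0.949$.

We use $\tau(\Xi_{cc}^{++})=256\pm27$ fs and the measured masses [1,18], neglecting isospin splittings. In particular, $\Delta=7.026$ GeV$^2$ and $\Delta'=6.469$ GeV$^2$.

The frequency can be estimated without the decay data. In the nonrelativistic limit $\alpha_\rho^2=m_\rho\omega$, where $m_\rho$ is the reduced mass of the pair. The $\Xi_c$ parameter $\alpha_{\rho2}=0.25$ GeV [19], which had to be abandoned in Ref. [3], gives $\omega=0.328$ GeV. The charmonium value $\alpha_{\rho1}=0.47$ GeV quoted in Ref. [3] gives 0.28 GeV. The $P$-wave $\Xi_c$ masses and Eq. (A.6) give 0.38 GeV.

At $\omega=0.33$ GeV we have $b_u=1$, and Eq. (2.14) becomes elementary:

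$$
\frac WX=\frac{2}{\pi^2}\,\omega(\mu_i+\mu_f)m_u^2\,\frac{(m_c+m_s)(m_c+m_s+\omega)}{(m_s+\omega)(m_c+\omega)}=0.1395\ {\rm GeV}^4 . \tag{3.1}
$$

This gives $\xi=1.79$. The dependence on $\omega$ is shown in Table II.

**Table II.** Results for $\Xi_{cc}^{++}\to\Xi_c^{(\prime)+}\pi^+$. Branching fractions are in percent.

| $\omega$ (GeV) | $X$ | $\xi$ | ${\cal B}(\Xi_c^+\pi^+)$ | ${\cal B}(\Xi_c^{\prime+}\pi^+)$ | $R$ |
|---|---|---|---|---|---|
| 0.30 | 0.409 | 1.58 | 0.89 | 2.36 | 2.66 |
| 0.33 | 0.438 | 1.79 | 1.92 | 2.71 | 1.41 |
| 0.36 | 0.464 | 2.02 | 3.59 | 3.04 | 0.85 |

Because $R$ varies rapidly, the model does not predict it sharply, and the exact match of central values is fortuitous. What the model gives in advance is $\xi=1.8\pm0.4$, for $\omega$ between 0.28 and 0.38 GeV. This agrees with the first solution in Eq. (2.10). The second cannot be reached, since $\xi>0.40$ for every $\omega>0$ with these inputs (Appendix B.3).

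Using $R$ to fix the frequency gives $\omega=0.33\pm0.01$ GeV and

$$
{\cal B}(\Xi_{cc}^{++}\to\Xi_c^+\pi^+)=(1.9\pm0.4)\%,\qquad
{\cal B}(\Xi_{cc}^{++}\to\Xi_c^{\prime+}\pi^+)=(2.7\pm0.3)\% . \tag{3.2}
$$

The errors reflect only $R$ and the lifetime. The first value agrees with Eq. (1.2), which was not used as input.

The small overlap $X$ needed for this agreement comes from recoil, whereas in Ref. [3] it came from a mismatch of the baryon radii. We can check it independently. Applied to $\Lambda_c\to\Lambda$, Eq. (2.13) gives $f_1(0)=g_1(0)=0.54$, compared with the lattice values of about 0.64 and 0.57 [20].

The main model uncertainty lies in assumption 3. When the Melosh rotation is restored, excited poles contribute and Eq. (2.6) acquires a nonlocal remainder. Its leading term, estimated in Appendix B.4, is about 20% of $C'$ and shifts $\alpha(\Xi_c^+\pi^+)$ by about 0.04. We have not computed the local corrections of the same order. We therefore expect an uncertainty of 20–30% in $\xi$ at fixed $\omega$, and of order 0.1 in the asymmetries.

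Other effects are smaller. Setting $a_1=c_1$ gives $\xi=1.68$. The lattice mixing angle changes $R$ by about 7% and $\alpha$ by about 0.03. Rescattering through meson–baryon states is outside assumption 2.

**Table III.** Comparison with other calculations that accommodate $R$. Branching fractions are in percent. The entries for Refs. [6,9] are as tabulated in Ref. [3].

| | $\theta$ | ${\cal B}(\Xi_c^+\pi^+)$ | ${\cal B}(\Xi_c^{\prime+}\pi^+)$ | $\alpha$ | $\alpha'$ |
|---|---|---|---|---|---|
| This work | 0 | 1.9 | 2.7 | $-0.60$ | $-0.88$ |
| Zeng et al. [3], case 2 | 0 | 1.83 | 2.86 | $-0.78$ | $-0.89$ |
| Shi et al. [6] | 0 | 6.22 | 8.85 | $+0.99$ | $-0.64$ |
| Liu and Geng [9], static bag | $-24.7^\circ$ | 2.24 | 3.25 | $-0.93$ | $-0.63$ |
| Li [10] | $\approx-16^\circ$ | 3.4–3.9 | 4.7–5.4 | $-0.80$ | $-0.61$ |

Table III compares our results with earlier ones. The two calculations with large mixing give $|\alpha|>|\alpha'|$, while we find the opposite ordering. A measurement of both asymmetries would distinguish these explanations of $R$.

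The value $\alpha=-0.78$ quoted in Ref. [3] appears to be a numerical slip. The amplitudes listed there, $A=-5.0$ and $B=8.8$, give $-0.60$, in agreement with Eq. (2.8).

Table IV gives all the Cabibbo-favored decays into a pion and a ground-state charmed baryon. For the $\Omega_{cc}^+$, Eq. (2.13) gives $X=0.433$.

**Table IV.** Results at $\omega=0.33$ GeV. The unmeasured lifetimes are set to $\tau(\Xi_{cc}^+)=47$ fs and $\tau(\Omega_{cc}^+)=140$ fs.

| Mode | $\Gamma$ ($10^{-14}$ GeV) | ${\cal B}$ (%) | $\alpha$ |
|---|---|---|---|
| $\Xi_{cc}^{++}\to\Xi_c^+\pi^+$ | 4.9 | 1.9 | $-0.60$ |
| $\Xi_{cc}^{++}\to\Xi_c^{\prime+}\pi^+$ | 7.0 | 2.7 | $-0.88$ |
| $\Xi_{cc}^{++}\to\Xi_c^{*+}\pi^+$ | 1.4 | 0.54 | 0 |
| $\Xi_{cc}^{+}\to\Xi_c^0\pi^+$ | 56 | 4.0 | $-0.24$ |
| $\Xi_{cc}^{+}\to\Xi_c^{\prime0}\pi^+$ | 24 | 1.7 | $-0.53$ |
| $\Xi_{cc}^{+}\to\Xi_c^{*0}\pi^+$ | 19 | 1.3 | 0 |
| $\Xi_{cc}^{+}\to\Xi_c^+\pi^0$ | 47 | 3.3 | $-0.32$ |
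| $\Xi_{cc}^{+}\to\Xi_c^{\prime+}\pi^0$ | 3.0 | 0.21 | 0 |
| $\Xi_{cc}^{+}\to\Xi_c^{*+}\pi^0$ | 5.0 | 0.36 | 0 |
| $\Omega_{cc}^{+}\to\Omega_c^0\pi^+$ | 13 | 2.9 | $-0.88$ |
| $\Omega_{cc}^{+}\to\Omega_c^{*0}\pi^+$ | 2.6 | 0.56 | 0 |

Experiment can choose between the two solutions in Eq. (2.10) without reference to the oscillator, through

$$
\frac{\Gamma(\Xi_{cc}^+\to\Xi_c^0\pi^+)}{\Gamma(\Xi_{cc}^{++}\to\Xi_c^+\pi^+)}=\frac{(2+3\xi)^2+(4+3\xi)^2}{20(1-\xi)^2}. \tag{3.3}
$$

This ratio is 11 for $\xi=1.79$ and 2.3 for $\xi=0.21$. The $\Xi_{cc}^+$ results are less secure than the others, because an excited $\Xi_c$ near 3.62 GeV would enhance the corrections to assumption 3.

## IV. Conclusions

We have evaluated the pionic decays of doubly charmed baryons in a quark model, without taking the pion to be soft and without truncating the pole sum. The main results are as follows.

- The complete three-quark pole sum is given by Eq. (2.4). For $SU(6)$ ground states, inner $W$-emission reduces to a local matrix element at $q^2=0$.
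- The asymmetries of the $\Xi_c^+\pi^+$ and $\Xi_c^{\prime+}\pi^+$ modes are $-3/5$ and $-15/17$, independently of the size of $C'$. Equation (2.11) turns the measured decay parameters into a determination of the mixing angle.
- Both amplitudes have closed forms with full recoil. One frequency, consistent with the known size of the $\Xi_c$, accounts for $R$ and for the inferred branching fraction with $\theta=0$.
- Inner $W$-emission overcompensates external emission in $\Xi_c^+\pi^+$. The width of $\Xi_{cc}^+\to\Xi_c^0\pi^+$ should then be about eleven times that of $\Xi_{cc}^{++}\to\Xi_c^+\pi^+$.

## Appendix A: Conventions and wave functions

We use $p^\pm=p^0\pm p^3$ and the light-front spinors of Ref. [21]. Their left-handed components are

$$
\eta_+=\frac1{\sqrt{p^+}}\begin{pmatrix}m\\0\end{pmatrix},\qquad
\eta_-=\frac1{\sqrt{p^+}}\begin{pmatrix}-p^1+ip^2\\p^+\end{pmatrix}. \tag{A.1}
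$$

Quark 1 is the one that undergoes $c\to s$, quark 2 is the spectator charm quark, and quark 3 is the light spectator. The helicity functions are

$$
\begin{aligned}
|\Xi_{cc},\pm\rangle&=\pm\tfrac1{\sqrt6}\big(2|{\pm}{\pm}{\mp}\rangle-|{\pm}{\mp}{\pm}\rangle-|{\mp}{\pm}{\pm}\rangle\big),\\
|\Xi_c,h\rangle&=\tfrac1{\sqrt2}\big(|{+}h{-}\rangle-|{-}h{+}\rangle\big),\\
|\Xi_c',\pm\rangle&=\pm\tfrac1{\sqrt6}\big(|{\pm}{\pm}{\mp}\rangle+|{\mp}{\pm}{\pm}\rangle-2|{\pm}{\mp}{\pm}\rangle\big),\\
|\Xi_c^*,\pm\rangle&=\tfrac1{\sqrt3}\big(|{\pm}{\pm}{\mp}\rangle+|{\mp}{\pm}{\pm}\rangle+|{\pm}{\mp}{\pm}\rangle\big).
\end{aligned} \tag{A.2}
$$

Orbital functions are normalized with the measure $dx_1dx_2\,d^2r_{13}d^2r_{23}$, where $\mathbf r_{jk}=\mathbf r_j-\mathbf r_k$. Introduce the scaled Jacobi coordinates

$$
\boldsymbol\zeta_\rho=\sqrt{\frac{x_1x_2}{x_1+x_2}}\,\mathbf r_{12},\qquad
\boldsymbol\zeta_\lambda=\sqrt{x_3(1-x_3)}\,\frac{x_1\mathbf r_{13}+x_2\mathbf r_{23}}{x_1+x_2}. \tag{A.3}
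$$

Then $\zeta^2\equiv\zeta_\rho^2+\zeta_\lambda^2=\sum_{j<k}x_jx_kr_{jk}^2$, and the measure becomes $dx_1dx_2\,d^4\zeta/(x_1x_2x_3)$. We take the mass-squared operator to be

$$
M^2=-\nabla_\zeta^2+\omega^2\mu^2\zeta^2+\sum_j\frac{m_j(m_j-\omega)}{x_j}-\omega^2\sum_{j<k}x_jx_k\,\partial_{jk}^2+C, \tag{A.4}
$$

with $\partial_{jk}=\partial/\partial x_j-\partial/\partial x_k$ at fixed $\zeta$. It is symmetric in this measure. The term $C$ is a constant plus a hyperfine shift, diagonal in the ground states, which gives them their physical masses.

Equation (A.4) is a variant of the transverse and longitudinal confinement of Li, Maris, Zhao and Vary, which has also been applied to baryons [22]. Our longitudinal terms are chosen to make the KPW condition exact. The nonrelativistic limit is an isotropic oscillator with potential $(\omega^2/2\mu)\sum_{j<k}m_jm_kr_{jk}^2$, whose $\rho$ and $\lambda$ modes both have frequency $\omega$.

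For $\chi=\prod_jx_j^{b_j}$ and $b=\sum_jb_j$, differentiation gives

$$
\sum_{j<k}x_jx_k\partial_{jk}^2\chi=\Big[\sum_j\frac{b_j(b_j-1)}{x_j}-b(b-1)\Big]\chi . \tag{A.5}
$$

The $1/x_j$ terms in Eq. (A.4) thus cancel when $b_j=m_j/\omega$. Equation (2.12) is a nodeless eigenfunction, and hence the ground state. Its normalization is ${\cal N}=(\omega\mu/\pi)\,B(2b_1,2b_2,2b_3)^{-1/2}$, where $B(u,v,w)=\Gamma(u)\Gamma(v)\Gamma(w)/\Gamma(u+v+w)$.

Multiplying $\Psi$ by a component of $\boldsymbol\zeta$, or by $x_j-m_j/\mu$, gives six degenerate eigenfunctions. These are the two $P$-wave triplets, with

$$
M^2_{1P}-M_{1S}^2=2\omega\mu . \tag{A.6}
$$

## Appendix B: Matrix elements

### 1. Derivation of the pole sum

The pion–quark Lagrangian is

$$
{\cal L}=\frac{f_\pi^2}{8}{\rm Tr}\,\partial_\mu U^\dagger\partial^\mu U+\bar q\,i\gamma\!\cdot\!\partial\,q-m_u(\bar q_LUq_R+{\rm h.c.}),\qquad U=e^{2i\Phi/f_\pi}. \tag{B.1}
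$$

Let $\varphi=\Phi_{21}$ be the field that creates a $\pi^+$. For the outgoing pion, $\varphi=e^{iq^-x^+/2}$ with $q^-=\Delta/P^+$. With covariantly normalized baryons, the matrix element of a Hamiltonian density equals that of the corresponding term in $M^2$ between unit-norm states. We define ${\cal M}_h$ as $i$ times this matrix element.

The Noether current of Eq. (B.1) is $\bar u\gamma^\mu(1-\gamma_5)d-f_\pi\partial^\mu\varphi$ to the order needed. Its second term gives

$$
{\cal M}_h^{\rm fac}=Ga_1f_\pi\,\tfrac12q^-\langle f|\bar s\gamma^+(1-\gamma_5)c|i\rangle=2Ga_1f_\pi\Delta\,\langle f|N|i\rangle . \tag{B.2}
$$

For emission from a quark, note that $U$ is constant on each surface of fixed $x^+$. The light-front constraints involve no $x^+$ derivative. The Hamiltonian at time $x^+$ is therefore that of a uniform $U$, which follows from the one at $U=1$ by the substitution $q_R\to Uq_R$.

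This remains true with the weak interaction included, because Eq. (2.2) contains no $q_R$. The substitution is generated by $Q$, so to first order in the pion field

$$
\delta M^2=\frac{2i}{f_\pi}\,\varphi(x^+)\,[M^2+H_W,\,Q]. \tag{B.3}
$$

Between eigenstates $|I\rangle$ and $|F\rangle$ of $M^2+H_W$, this gives ${\cal M}^{\rm nf}_h=(2\Delta/f_\pi)\langle F|Q|I\rangle$. To first order in $H_W$,

$$
|I\rangle=|i\rangle+\frac1{m_i^2-M^2}H_W|i\rangle,\qquad
\langle F|=\langle f|+\langle f|H_W\frac1{m_f^2-M^2}. \tag{B.4}
$$

Since $\langle f|Q|i\rangle=0$, Eq. (2.4) follows. Both terms come from one Lagrangian, so their relative sign is fixed.

As a check, consider a free $u$ quark of momentum $p$ that emits the pion. The covariant propagator supplies the weak vertex with the $d$-quark spinor

$$
\frac{2im_u}{f_\pi}P_L\,\frac{\gamma\cdot(p-q)+m_u}{-2p\cdot q}\,\gamma_5u_\lambda
=\frac{2i}{f_\pi}\frac{m_u\gamma^+}{2p^+}P_Ru_\lambda
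=\frac{2i}{f_\pi}\,\delta_{\lambda+}\,P_Lu_+ ,
$$

where $P_{L,R}=(1\mp\gamma_5)/2$. This is independent of the pion energy and reproduces Eq. (2.6).

### 2. Form factors and four-quark operator

Let $X=\int\Psi_f^*\Psi_i$, and let $P_\pm^{(j)}$ project quark $j$ on helicity $\pm\frac12$. The identical charm quarks supply a factor $\sqrt2$, so

$$
2\langle f|N|i\rangle=n_hX,\qquad n_h=2\sqrt2\,\langle f,h|P_-^{(1)}|\Xi_{cc},h\rangle .
$$

From Eq. (A.2),

$$
(n_+,n_-)=\sqrt{\tfrac23}\,(1,2),\qquad \tfrac{\sqrt2}{3}\,(-1,4),\qquad -\tfrac23\,(1,1)
$$

for $\Xi_c$, $\Xi_c'$ and $\Xi_c^*$, respectively. For $\Omega_c^{(*)}$, the identical strange quarks supply another $\sqrt2$.

Color antisymmetry and the Fierz identity reduce the $cd\to su$ vertex to $8Gc_-[\eta_s\eta_u]^*[\eta_c\eta_d]$, where $[\eta\eta']=\eta^1\eta'^2-\eta^2\eta'^1$. Equation (A.1) gives, for quarks 1 and 3,

$$
\frac{[\eta_{\lambda_1}\eta_{\lambda_3}]}{\sqrt{x_1x_3}}=0,\quad\frac{m_1}{x_1},\quad-\frac{m_3}{x_3}
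\qquad\text{for}\quad(\lambda_1\lambda_3)=(++),\ (+-),\ (-+). \tag{B.5}
$$

For $(--)$ the result is linear in $\mathbf k_{1\perp}/x_1-\mathbf k_{3\perp}/x_3$ and carries one unit of $L_z$.

The kernel of $H_W$ is the vertex divided by $16\pi^3\sqrt{x_1x_3x_1'x_3'}$. Integrating over the initial and final relative transverse momenta sets $\mathbf r_1=\mathbf r_3$ and supplies $(2\pi)^2$. We therefore define

$$
\phi_j=\int_0^{1-x_2}dx_1\,\frac{m_j}{x_j}\,\Psi\Big|_{\mathbf r_1=\mathbf r_3},\qquad
W_j=\frac2\pi\int dx_2\,d^2r_{23}\;\phi_j^{f*}\phi_3^{i},\qquad W=W_1+W_3 . \tag{B.6}
$$

In Eq. (2.6) the $d$ quark has positive helicity, so only the initial configuration $|{-}h{+}\rangle$ contributes. The final pair $(--)$ is excluded by $L_z$ conservation. Thus

$$
\langle f|H_WQ|i\rangle=\sqrt2\,Gc_-\big[W_3\langle f|{-}h{+}\rangle-W_1\langle f|{+}h{-}\rangle\big]\langle{-}h{+}|i\rangle .
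$$

For the $\Xi_c$ this equals $Gc_-Wn_h/2$, which proves Eq. (2.7).

The KPW condition is that, for both baryons,

$$
\phi_1=\phi_3,\qquad \Big(\frac{\nabla_1}{x_1}-\frac{\nabla_3}{x_3}\Big)\Psi\Big|_{\mathbf r_1=\mathbf r_3}=0 . \tag{B.7}
$$

When it holds, $H_W=\sqrt2\,Gc_-W\,\Pi_0$ between ground states, where $\Pi_0$ projects quarks 1 and 3 on the helicity singlet. The only nonzero element is then $\langle\Xi_c^+|H_W|\Xi_{cc}^+\rangle=\sqrt{3/2}\,Gc_-W$.

In the units of Table I, the second sum in Eq. (2.4) becomes $\sqrt6\,\xi\,\langle f|Q|\Xi_c^+\rangle$. From Eq. (A.2), $\langle f,\pm|P_+^{(3)}|\Xi_c,\pm\rangle$ equals $\frac12$, $\mp1/\sqrt{12}$ and $-1/\sqrt6$ for $f=\Xi_c$, $\Xi_c'$ and $\Xi_c^*$. Together with $n_h$, these numbers give Table I.

### 3. Integrals of the wave functions

Put $y=1-x_2$ and $x_1=yz$ in Eq. (B.6). For the wave function (2.12),

$$
\phi_3={\cal N}\,m_3B(b_1+1,b_3)\;x_2^{b_2}\,y^{b_1+b_3}\,e^{-\omega\mu x_2y\,r_{23}^2/2}. \tag{B.8}
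$$

The expression for $\phi_1$ has $m_1B(b_1,b_3+1)$ in place of $m_3B(b_1+1,b_3)$. The two are equal because $m_1b_3=m_3b_1$. Also $(\nabla_1/x_1-\nabla_3/x_3)\zeta^2=2\mathbf r_{13}$, which vanishes at contact. This proves Eq. (B.7).

The remaining integrals are of Gaussian and beta type:

$$
\begin{aligned}
X&=\frac{4\pi^2\,{\cal N}_i{\cal N}_f}{\omega^2(\mu_i+\mu_f)^2}\,B(b_c+b_s,2b_c,2b_u),\\
W&=\frac{8m_u^2\,{\cal N}_i{\cal N}_f}{\omega(\mu_i+\mu_f)}\,B(b_s+1,b_u)\,B(b_c+1,b_u)\,B(2b_c,b_c+b_s+2b_u).
\end{aligned} \tag{B.9}
$$

Using $B(u,v,w)=B(v,u+w)B(u,w)$, we obtain Eqs. (2.13) and (2.14).

As a check, for $m_s=m_c$ and $\omega\to0$ one finds $W/X\to8\mu\,(m_{13}\omega/\pi)^{3/2}$, with $m_{13}$ the reduced mass. This is the NRQM contact density in the normalization of Ref. [3].

To bound $\xi$, use $B(u+1,v)=uB(u,v)/(u+v)$ in Eq. (2.14). Then write $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+r(z)}$, where the Stirling remainder $r$ is positive and decreasing. The remainders enter the exponent as

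$$
[r(b_s)-r(b_s+b_u)]+[r(b_c)-r(b_c+b_u)]+[r(b_u)-r(2b_u)]+[r(b_u)-r(b_c+b_s)]+r(b_c+b_s+2b_u),
$$

and each term is positive. Dropping them and inserting the inputs of Sec. III gives, with $\omega$ in GeV,

$$
\xi>6.2\,\omega^{3/2}e^{0.090/\omega}>0.40 . \tag{B.10}
$$

The middle expression has its minimum at $\omega=0.06$.

### 4. Estimate of the excited poles

Without assumption 3, the first sum in Eq. (2.4) equals Eq. (2.6) plus the remainder

$$
\frac2{f_\pi}\langle f|H_W\,\epsilon\,Q|i\rangle,\qquad \epsilon=\frac{M^2-m_i^2}{M^2-m_f^2}. \tag{B.11}
$$

We estimate it for static charm quarks and a light quark of velocity $\mathbf v$ in an oscillator, keeping terms of order $v^2$. In the basis of ordinary spin, the Melosh rotation gives

$$
P_+\to P_++\tfrac12\boldsymbol\sigma_\perp\!\cdot\mathbf v-\tfrac14v_\perp^2\sigma_z ,
$$

up to terms that drop out on azimuthal averaging. The weak vertex contains the factor $1-\frac12\boldsymbol\sigma\cdot\mathbf v$.

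The term linear in $\mathbf v$ excites one quantum, and $v_\perp^2-\langle v_\perp^2\rangle$ excites two. For the ground state, $\langle v_\perp^2\rangle=\omega/m_u$ and $v_av_b\psi(0)=\delta_{ab}(\omega/m_u)\psi(0)$. The remainder is therefore equivalent to replacing $P_+$ in Eq. (2.6) by

$$
P_++\frac{\omega}{4m_u}\,(2\epsilon_1+\epsilon_2\sigma_z),\qquad \epsilon_k=\frac{2k\omega\mu_i}{\Delta+2k\omega\mu_i}. \tag{B.12}
$$

With $\epsilon_1=0.25$ and $\epsilon_2=0.40$, this is $1.22P_++0.025P_-$. The $P_-$ term contributes to $({\cal M}_+,{\cal M}_-)$ in the ratio $2:1$. At a fixed $P_+$ strength of $\xi=1.79$, it moves $\alpha$ from $-0.60$ to $-0.56$. Since $\omega/m_u\approx1$, these numbers indicate the size of the correction and are not a bound.

## References

[1] LHCb Collaboration, arXiv:2603.28456; arXiv:2609.21921.

[2] LHCb Collaboration, JHEP 05 (2022) 038.

[3] S. Zeng, F. Xu, P.-Y. Niu and H.-Y. Cheng, arXiv:2212.12983.

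[4] H.-Y. Cheng, G. Meng, F. Xu and J. Zou, Phys. Rev. D 101, 034034 (2020).

[5] T. Gutsche, M. A. Ivanov, J. G. Körner, V. E. Lyubovitskij and Z. Tyulemissov, Phys. Rev. D 99, 056013 (2019).

[6] Y.-J. Shi et al., arXiv:2206.13196.

[7] J.-J. Han et al., Chin. Phys. C 45, 053105 (2021); X.-H. Hu, C.-P. Jia, Y. Xing and F.-S. Yu, Phys. Rev. D 111, 076002 (2025).

[8] H.-W. Ke and X.-Q. Li, Phys. Rev. D 105, 096011 (2022).

[9] C.-W. Liu and C.-Q. Geng, arXiv:2211.12960.

[10] Y.-S. Li, arXiv:2505.19758.

[11] Y.-S. Li and H.-T. An, arXiv:2610.21307.

[12] H. Liu et al., arXiv:2303.17865.

[13] A. Le Yaouanc, O. Pène, J.-C. Raynal and L. Oliver, Nucl. Phys. B 149, 321 (1979); Q. P. Xu and A. N. Kamal, Phys. Rev. D 46, 270 (1992); H.-Y. Cheng and B. Tseng, arXiv:hep-ph/9304286.

[14] S. Weinberg, Phys. Rev. 177, 2604 (1969).

[15] A. Manohar and H. Georgi, Nucl. Phys. B 234, 189 (1984); S. Weinberg, Phys. Rev. Lett. 65, 1181 (1990).

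[16] H. J. Melosh, Phys. Rev. D 9, 1095 (1974).

[17] J. G. Körner, Nucl. Phys. B 25, 282 (1971); J. C. Pati and C. H. Woo, Phys. Rev. D 3, 2920 (1971).

[18] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[19] P.-Y. Niu, Q. Wang and Q. Zhao, Phys. Lett. B 826, 136916 (2022), as quoted in Ref. [3].

[20] S. Meinel, Phys. Rev. Lett. 118, 082001 (2017).

[21] G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22, 2157 (1980).

[22] Y. Li, P. Maris, X. Zhao and J. P. Vary, Phys. Lett. B 758, 118 (2016); T. Peng et al., arXiv:2208.00355.
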